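\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\NC{{\rm NC}}
\def\ep{\varepsilon}

\begin{document}
\title{On the Lattice Property of Noncrossing Partitions Associated to Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the lattice problem for the noncrossing partition posets of all irreducible Coxeter groups of rank at least five which have at least two pairs of commuting generators. The poset is a lattice only for the finite groups and for the two affine families found by Digne. We also prove that, for an irreducible right-angled Coxeter group of rank at least five, the poset is a lattice if and only if at most one pair of generators commutes.
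\end{abstract}
\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system and $c$ a Coxeter element. The noncrossing partition poset $\NC(W,c)$ is the interval $[1,c]$ in the absolute order. This paper is concerned with the problem of deciding when it is a lattice. The lattice property is what makes the dual Artin monoid a quasi-Garside monoid, and the problem is a basic one in the dual approach to Artin groups (see the survey \cite{P}). By Igusa--Schiffler \cite{IS} and Hubery--Krause \cite{HK}, it contains the same problem for the poset of thick subcategories generated by exceptional sequences of representations of an acyclic quiver.

We recall what is known. For finite groups the poset is a lattice, by Bessis \cite{B1} and Brady--Watt \cite{BW}. Digne \cite{D1,D2} proved the same in type $\widetilde C$, and in type $\widetilde A$ when $c$ is {\it cyclic}, that is, conjugate to the product of the generators taken in order around the diagram. McCammond \cite{M} showed that $\widetilde G_2$ is the only other irreducible affine case. The lattice property also holds for universal Coxeter groups, by Bessis \cite{B2}, and in rank three, by Delucchi--Paolini--Salvetti \cite{DPS}. Recently Gobet \cite{G} found infinitely many groups of rank four for which it fails. He deduced its failure, for compatible Coxeter elements, in all groups having one of these as a standard parabolic subgroup.

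Our main result is the following. A {\it commuting pair} is a two-element subset $\{s,t\}$ of $S$ with $st=ts$.

\begin{thm}\label{main}
Let $(W,S)$ be an irreducible Coxeter system of finite rank $n\ge5$ with at least two commuting pairs, and let $c$ be a Coxeter element. Then $\NC(W,c)$ is a lattice if and only if one of the following holds$:$
\begin{enumerate}
\item $W$ is finite$;$
\item $W$ is of type $\widetilde C_{n-1};$
\item $W$ is of type $\widetilde A_{n-1}$ and $c$ is cyclic.
\end{enumerate}
\end{thm}

The labels are arbitrary and the two pairs may overlap. The hypothesis only excludes the diagrams whose underlying graph is complete, or complete with one edge removed. The theorem therefore decides the problem, in rank at least five, for all trees and for all hyperbolic simplex groups. It does not reduce to parabolic subgroups of rank four: in the group $[5,3,3,3]$, for example, all proper parabolic subgroups are finite. By \cite{IS,HK} it has the following consequence.

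\begin{cor}
Let $Q$ be a connected wild acyclic quiver with at least five vertices and at least two pairs of non-adjacent vertices. Then the thick subcategories of ${\rm mod}\,kQ$ generated by exceptional sequences do not form a lattice.
\end{cor}

For right-angled groups, where all labels are $2$ or $\infty$, we also treat the excluded diagrams.

\begin{thm}\label{RA}
Let $(W,S)$ be an irreducible right-angled Coxeter system of rank at least five, and let $c$ be a Coxeter element. Then $\NC(W,c)$ is a lattice if and only if there is at most one commuting pair.
\end{thm}

We expect that the excluded diagrams behave in the same way for all labels.

\begin{conj}\label{conj}
If $(W,S)$ has at most one commuting pair, then $\NC(W,c)$ is a lattice for every Coxeter element $c$.
\end{conj}

We prove this conjecture only for right-angled groups. By Theorem~\ref{main}, it is all that remains of the lattice problem for irreducible groups of rank at least five. We do not classify the groups of rank four.

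The plan of the paper is as follows. In Section~2 we treat reflection factorizations of $c$ as exceptional sequences of roots, with mutations and an Euler form. This is the numerical form of a known dictionary between exceptional collections and root systems (see \cite{IS,HK} and Section~2.2 of \cite{STW}), and it makes sense for all labels. The Euler form has positive determinant on the span of an exceptional sequence, which gives an obstruction to the existence of joins. In Section~3 we use it to exhibit exceptional sequences which cannot occur if the poset is a lattice. The first two have length four. They generalize the affine examples $\widetilde A_3$ and $\widetilde B_3$ of \cite{D1,M} and may overlap with the families in \cite{G}. In Section~4 we produce a forbidden sequence by mutations from every diagram in question. Section~5 proves Theorem~\ref{RA}, using Bessis's theorem and the description of reflections by arcs in a disc.

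\section{Notations and terminologies}

Throughout this paper, $(W,S)$ is a Coxeter system of finite rank $n$ with labels $m_{st}$. In its {\it diagram} $\Gamma$, two vertices are adjacent if $m_{st}\ge3$. Subdiagrams and subgraphs are always induced.

\subsection{Noncrossing partitions}

A {\it reflection} is a conjugate of an element of $S$. A {\it reduced factorization} of $w\in W$ is an expression of $w$ as a product of the least possible number $l(w)$ of reflections. We write $u\le w$ if $l(u)+l(u^{-1}w)=l(w)$. A {\it Coxeter element} $c$ is a product of the elements of $S$ in some order, and
\[
\NC(W,c):=\{u\in W~|~u\le c\}.
\]
The braid group acts on reduced factorizations by the Hurwitz moves $(t,t')\mapsto(tt't,t)$. These moves show that the product of any subword of a reduced factorization of $w$ is $\le w$.

\begin{prop}[\cite{IS,BDSW,HK}]\label{hurwitz}
We have $l(c)=n$, and the following hold.
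\begin{enumerate}
\item The Hurwitz action on the reduced factorizations of $c$ is transitive.
\item For $J\subset S$, let $c_J$ be the corresponding subword of $c$. Then $\NC(W_J,c_J)$ is the interval $[1,c_J]$ of $\NC(W,c)$.
\item If all labels are $2$, $3$ or $\infty$, then the Hurwitz action on the reduced factorizations of any $u\le c$ is transitive.
\end{enumerate}
\end{prop}

By (2), the lattice property passes to subdiagrams.

\begin{prop}[\cite{B1,B2,BW,D1,D2,M}]\label{known}
The poset $\NC(W,c)$ is a lattice if $W$ is finite or if all labels are $\infty$. If $W$ is irreducible affine, it is a lattice if and only if $W$ is of type $\widetilde C$ or $\widetilde G_2$, or $W$ is of type $\widetilde A$ and $c$ is cyclic.
\end{prop}

\subsection{The Euler form}

Let $V$ be the real vector space with basis $\{\alpha_s\}_{s\in S}$ and symmetric bilinear form $I(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$. A root $\beta$ satisfies $I(\beta,\beta)=2$ and defines the reflection $r_\beta(\gamma)=\gamma-I(\gamma,\beta)\beta$. We call
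\[
x(\beta,\gamma):=-I(\beta,\gamma)
\]
the {\it weight} between two roots. For a sequence $(\beta_1,\beta_2,\dots)$ we write $x_{ij}:=x(\beta_i,\beta_j)$ and $r_i:=r_{\beta_i}$.

Let $c=r_1\cdots r_n$ be a reduced factorization. By Proposition~\ref{hurwitz}~(1), the roots $\beta_1,\dots,\beta_n$ form a basis of $V$. Define the {\it Euler form} $\chi$ on $V$ by
\begin{equation}\label{euler}
\chi(\beta_i,\beta_j):=
\begin{cases}
-x_{ij}&\text{if } i<j,\\
1&\text{if } i=j,\\
0&\text{if } i>j.
\end{cases}
\end{equation}
These equations are preserved by Hurwitz moves and by changes of sign. Hence $\chi$ depends only on $c$.

For $u\le c$, let $M(u)$ be the span of the roots in a reduced factorization of $u$. To see that it depends only on $u$, embed $V$ in a space with a non-degenerate form. There the fixed space of a product of reflections in linearly independent roots is the orthogonal complement of their span. We have $\dim M(u)=l(u)$, and $u\le v$ implies $M(u)\subset M(v)$.

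The sign of the determinant of $\chi$ on a subspace does not depend on the choice of a basis.

\begin{lem}\label{criterion}
Let $\xi,\eta$ be roots with $r_\xi,r_\eta\le u,v\le c$. Assume that $\det(\chi|_M)\le0$ for every subspace $M$ with $\langle\xi,\eta\rangle\subset M\subset M(u)\cap M(v)$. Then $\NC(W,c)$ is not a lattice.
\end{lem}

\begin{proof}
If $z$ were the join of $r_\xi$ and $r_\eta$, then $M(z)$ would be such a subspace. But $\chi$ has a unitriangular matrix on $M(z)$ by \eqref{euler}.
\end{proof}

\subsection{Exceptional sequences}

Replacing $c$ by a conjugate of $c^{\pm1}$ does not change the isomorphism class of $[1,c]$, and the previous subsection applies to such elements. We may therefore use the following flexible notion.

\begin{defn}
A sequence of roots is {\it exceptional} if its reflections form a subword of a reduced factorization of a conjugate of $c$ or $c^{-1}$.
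\end{defn}

An exceptional sequence remains exceptional if we delete a root, change the sign of a root, rotate the sequence cyclically, or reverse it. It also remains so under the {\it mutations}
\[
(\beta,\gamma)\mapsto(r_\beta\gamma,\beta),\qquad(\beta,\gamma)\mapsto(\gamma,r_\gamma\beta)
\]
of two consecutive roots. In particular, consecutive orthogonal roots may be interchanged.

\begin{defn}
An exceptional sequence is {\it positive} if all weights between distinct members lie in $\{0,1\}\cup[\sqrt2,\infty)$. Its {\it graph} has an edge for each non-zero weight, oriented from the earlier root to the later one.
\end{defn}

The simple roots, ordered as in $c$, form a positive sequence with graph $\Gamma$. A positive sequence may be put in any order compatible with the orientation. Recall that a {\it bridge} is an edge which lies on no cycle.

\begin{lem}\label{moves}
The following operations take a positive sequence with connected graph to a positive sequence.
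\begin{enumerate}
\item Reversing the orientation of a bridge.
\item Removing a vertex which has exactly two neighbors, not adjacent to each other, and joining these neighbors by an edge whose weight is the product of the two removed weights. Here the orientation may change.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), order the sequence so that the side containing the source of the bridge precedes the other side, and rotate. For (2), let $\beta$ be the vertex. Rotate so that $\beta$ lies between its neighbors, and move it to the right until it is next to the later neighbor $\gamma$. Replace $(\beta,\gamma)$ by $(r_\beta\gamma,\beta)$ and delete $\beta$.
\end{proof}

\section{Forbidden sequences}

In this section, we list exceptional sequences which are {\it forbidden}, in the sense that their existence implies that $\NC(W,c)$ is not a lattice. We begin with three direct applications of Lemma~\ref{criterion}.

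\begin{lem}\label{square}
An exceptional sequence $(\beta_1,\dots,\beta_4)$ with $x_{12}=x_{34}=0$ and $x_{13}x_{14}x_{23}x_{24}\ge1$ is forbidden.
\end{lem}

\begin{proof}
Set $\xi:=r_4\beta_2=\beta_2+x_{24}\beta_4$ and $\eta:=r_1\beta_3=\beta_3+x_{13}\beta_1$. We have
\[
r_1r_2r_3r_4=r_2r_\eta r_1r_4=r_1r_4r_\xi r_3 .
\]
Hence $u:=r_2r_\eta r_4$ and $v:=r_1r_\xi r_3$ belong to the poset. Both lie above $r_\xi$ and $r_\eta$, since $r_2r_4=r_4r_\xi$ and $r_1r_3=r_\eta r_1$. Moreover $M(u)\cap M(v)=\langle\xi,\eta\rangle$, and
\[
\chi(\xi,\eta)=-x_{23},\qquad\chi(\eta,\xi)=-x_{13}x_{14}x_{24}.
\]
The determinant on this plane is $1-x_{13}x_{14}x_{23}x_{24}\le0$.
\end{proof}

\begin{lem}\label{pendant}
An exceptional sequence consisting, in any order, of four roots $\alpha,\alpha',\delta,\ep$ with
\begin{gather*}
x(\delta,\alpha)=x(\delta,\alpha')=0,\qquad x(\alpha,\alpha')\ge0,\\
x(\ep,\alpha)\ge1,\qquad x(\ep,\alpha')\ge1,\qquad x(\ep,\delta)\ge\sqrt2
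\end{gather*}
is forbidden.
\end{lem}

\begin{proof}
After rotating, moving $\delta$ past $\alpha$ and $\alpha'$, and possibly exchanging the names $\alpha,\alpha'$, the sequence is $(\beta_1,\dots,\beta_4)=(\alpha,\ep,\alpha',\delta)$. Put $x:=x_{12}$, $y:=x_{23}$, $z:=x_{24}$ and
\[
\gamma:=r_4\beta_2=\beta_2+z\beta_4,\qquad
\eta:=r_2\beta_3=\beta_3+y\beta_2,\qquad
\xi:=\beta_1+x\gamma .
\]
Then $\xi=r_\gamma\beta_1=r_4r_2\beta_1$, and
\[
r_1r_2r_3r_4=r_1r_\eta r_4r_\gamma=r_2r_4r_\xi r_3 .
\]
The elements $u:=r_1r_\eta r_\gamma$ and $v:=r_2r_\xi r_3$ lie above $r_\xi$ and $r_\eta$, and $M(u)\cap M(v)=\langle\xi,\eta\rangle$. Applying \eqref{euler} to $(\beta_1,\eta,\gamma)$, we obtain
\[
\chi(\xi,\eta)=-(x_{13}+xy)\le-1,\qquad\chi(\eta,\xi)=-xy(z^2-1)\le-1.
\]
Hence the determinant on this plane is at most $0$.
\end{proof}

\begin{lem}\label{wheel}
A positive sequence $(\beta_1,\dots,\beta_5)$ with $x_{14}=x_{25}=0$, in which $\beta_3$ is adjacent to all other roots, is forbidden.
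\end{lem}

\begin{proof}
Put $x:=x_{23}$, $y:=x_{34}$, $z:=x_{35}$, $z':=x_{13}$, and consider the roots
\[
A:=\beta_2+x\beta_3,\quad B:=\beta_4+y\beta_3,\quad C:=\beta_3+z\beta_5,\quad D:=\beta_3+z'\beta_1 .
\]
We have $r_1r_2r_3r_4r_5=r_1r_2r_Br_5r_C=r_Dr_1r_Ar_4r_5$. Set
\begin{gather*}
u:=r_1r_2r_Br_C,\qquad v:=r_Dr_Ar_4r_5,\\
\xi:=r_C\beta_2=r_5A=\beta_2+xC,\qquad
\eta:=r_1B=r_D\beta_4=B+yz'\beta_1 .
\end{gather*}
Then $r_\xi,r_\eta\le u,v$. The spaces $M(u)$ and $M(v)$ are distinct hyperplanes in $\langle\beta_1,\dots,\beta_5\rangle$. Their intersection has the basis $\xi,\eta,\zeta$, where $\zeta:=C+z'\beta_1=D+z\beta_5$. Define non-negative numbers
\begin{gather*}
K:=x_{24}+xy,\qquad L:=y(z^2-1)+zx_{45},\qquad P:=x(z'^2-1)+z'x_{12},\\
\rho:=zz'x_{15},\qquad K':=xL+yP+xy(1+\rho).
\end{gather*}
Besides $x_{12}$, the weights of the sequence $(\beta_1,\beta_2,B,C)$ are
\begin{gather*}
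x(\beta_1,B)=yz',\qquad x(\beta_1,C)=z'+zx_{15},\\
x(\beta_2,B)=K,\qquad x(\beta_2,C)=x,\qquad x(B,C)=L.
\end{gather*}
By \eqref{euler}, the matrix of $\chi$ in the basis $\xi,\eta,\zeta$ is
\[
\begin{pmatrix}
1&-K&0\\
-K'&1&-L-y\rho\\
-P-x\rho&0&1-\rho
\end{pmatrix}.
\]
Its determinant is $1-\rho-K(L+y)(P+x)\le0$. The determinant on $\langle\xi,\eta\rangle$ is $1-KK'\le0$. Therefore Lemma~\ref{criterion} applies.
\end{proof}

Next we reach the situation of Lemma~\ref{square} by mutations. For a real matrix $N$, denote its largest singular value by $\|N\|$.

\begin{lem}\label{growth}
Let $(\ep,\gamma_1,\dots,\gamma_4)$ be exceptional with $x(\gamma_1,\gamma_2)=x(\gamma_3,\gamma_4)=0$, and put $\lambda:=-I(\ep,\cdot)$. Assume that the matrix $N:=(x(\gamma_i,\gamma_j))_{i=1,2;\,j=3,4}$ is non-negative and has at most one zero entry. The sequence is forbidden in each of the following cases$:$
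\begin{enumerate}
\item $\|N\|>2$, and on one of the pairs $\{\gamma_1,\gamma_2\}$, $\{\gamma_3,\gamma_4\}$ the two values of $\lambda$ are not both zero and do not have opposite signs$;$
\item $\|N\|=2$, and the $\lambda(\gamma_i)$ are non-negative and not all zero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w:=r_{\gamma_1}\cdots r_{\gamma_4}$. We first show that all four numbers $|\lambda(w^k\gamma_i)|$ tend to infinity, either as $k\to+\infty$ or as $k\to-\infty$.

By the Perron--Frobenius theorem, $\nu:=\|N\|$ is larger than the other singular value $\nu'$. The unit singular vectors for $\nu$ are a positive combination $f$ of $\gamma_1,\gamma_2$ and a positive combination $g$ of $\gamma_3,\gamma_4$. The span of the $\gamma_i$ is the direct sum of $\Pi:=\langle f,g\rangle$ and the corresponding plane $\Pi'$ for $\nu'$. The component of $\gamma_i$ in $\Pi$ is a positive multiple of $f$ or of $g$. We have
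\[
wf=(\nu^2-1)f+\nu g,\qquad wg=-\nu f-g,
\]
and the same formulas hold on $\Pi'$ with $\nu'$.

In case (1), the eigenvalues on $\Pi$ are $\mu^{\pm1}$ with $\mu>1$, and those on $\Pi'$ have absolute value strictly between $\mu^{-1}$ and $\mu$. Neither $f$ nor $g$ is an eigenvector, and $\lambda$ does not vanish on $\Pi$. This proves the claim. In case (2), the powers of $w$ are bounded on $\Pi'$. On $\Pi$ we have $w^kf=f+2k(f+g)$ and $w^kg=g-2k(f+g)$, with $\lambda(f+g)>0$. The claim follows again.

The sequence $(\ep,w^k\gamma_1,\dots,w^k\gamma_4)$ is exceptional, and hence so is
\[
(r_\ep w^k\gamma_1,\ r_\ep w^k\gamma_2,\ w^k\gamma_3,\ w^k\gamma_4).
\]
The weights between its two orthogonal pairs are $N_{ij}+\lambda(w^k\gamma_i)\lambda(w^k\gamma_j)$. Their product is asymptotic to $\prod_i\lambda(w^k\gamma_i)^2$, so Lemma~\ref{square} applies for some $k$.
\end{proof}

\begin{cor}\label{test}
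Let $(\ep,\gamma_1,\dots,\gamma_4)$ be exceptional with $x(\gamma_1,\gamma_2)=x(\gamma_3,\gamma_4)=0$. Assume that the numbers $x(\ep,\gamma_i)$ are non-negative and not all zero. Define the {\rm test matrix}
\[
T:=\bigl(x(\gamma_i,\gamma_j)+x(\ep,\gamma_i)\,x(\ep,\gamma_j)\bigr)_{i=1,2;\,j=3,4}.
\]
The sequence is forbidden if all entries of $T$ are at least $1$. It is also forbidden if $T$ is non-negative, has at most one zero entry, and $\|T\|>2$. For such a matrix the last inequality holds as soon as one entry is at least $2$.
\end{cor}

\begin{proof}
Mutations and a rotation give $(\ep,\gamma_3,\gamma_4,r_\ep\gamma_1,r_\ep\gamma_2)$. The weights between its two orthogonal pairs are the entries of $T$, and $x(\ep,r_\ep\gamma_i)=-x(\ep,\gamma_i)$. Apply Lemma~\ref{square} or Lemma~\ref{growth}~(1).
\end{proof}

\section{Diagrams with two commuting pairs}

In this section, we prove Theorem~\ref{main}. The three listed cases give lattices by Proposition~\ref{known}. For the converse, we distinguish whether or not $\Gamma$ contains $P_4$, the path on four vertices, as a subgraph.

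\subsection{Diagrams containing $P_4$}

\begin{prop}\label{five}
Let a positive sequence consist of roots $\beta_1,\beta_2,\beta_3,\beta_4$, which are the successive vertices of a subgraph $P_4$, and a root $\ep$ adjacent to at least two of them. Then the sequence is forbidden, unless its graph is a pentagon with all weights equal to $1$.
\end{prop}

\begin{proof}
Put $p:=x_{12}$, $q:=x_{23}$, $r:=x_{34}$ and $\lambda_i:=x(\ep,\beta_i)$. Rotate the sequence so that $\ep$ is first. Up to reversing the sequence and numbering the path from its other end, the path has one of the following three orientations. We use Corollary~\ref{test} throughout.

{\it Case 1}: $\beta_1\to\beta_2\leftarrow\beta_3\to\beta_4$. The test matrix of $(\ep,\beta_1,\beta_3,\beta_2,\beta_4)$ is
\[
\begin{pmatrix}
p+\lambda_1\lambda_2&\lambda_1\lambda_4\\
q+\lambda_2\lambda_3&r+\lambda_3\lambda_4
\end{pmatrix}.
\]
We are done if $\lambda_1\lambda_4\ne0$ or if some $\lambda_i\lambda_{i+1}\ne0$. Otherwise the neighbors of $\ep$ are $\beta_1,\beta_3$ or $\beta_2,\beta_4$. Then Lemma~\ref{square} applies to $(\beta_1,\beta_3,\beta_2,\ep)$ or to $(\ep,\beta_3,\beta_2,\beta_4)$ respectively.

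{\it Case 2}: $\beta_1\to\beta_2\to\beta_3\to\beta_4$. If the middle edge is a bridge, we reverse it and are in Case~1. So we may assume that $\lambda_1+\lambda_2>0$ and $\lambda_3+\lambda_4>0$. The sequence $(\ep,r_1\beta_2,\beta_4,\beta_1,r_4\beta_3)$ is exceptional, with test matrix
\[
\begin{pmatrix}
\lambda_1\lambda_2+p(\lambda_1^2-1)&q+(\lambda_2+p\lambda_1)(\lambda_3+r\lambda_4)\\
\lambda_1\lambda_4&\lambda_3\lambda_4+r(\lambda_4^2-1)
\end{pmatrix}.
\]
In this sequence, change the sign of the member $\beta_1$ if $\lambda_1=0$, and of the member $\beta_4$ if $\lambda_4=0$. The matrix becomes non-negative, and its upper right entry is at least $2$. We are done unless it has two zero entries. This happens in two situations.

The first is $\lambda_1=\lambda_4=1$ and $\lambda_2=\lambda_3=0$. The graph is then a pentagon, and the sequence runs around it. By rotation, any vertex can play the role of $\ep$. Hence we are done unless all five weights are $1$.

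The second, up to symmetry, is $\lambda_1=1$, $\lambda_2=\lambda_4=0$ and $\lambda_3\ge1$. By reversal, rotation and Lemma~\ref{moves}~(1), the sequence $(\beta_2,\beta_1,\ep,\beta_3,\beta_4)$ is also exceptional. It has the same form, with $p$ and $\lambda_1$ interchanged, so we may assume that $p=1$ as well. Put
\[
\gamma:=r_1r_2\beta_3=\beta_3+q(\beta_1+\beta_2),\qquad h:=x(\ep,\gamma)=\lambda_3+q\ge2 .
\]
Then $I(\gamma,\beta_2)=0$, and $(\beta_1,\dots,\beta_4)$ mutates to $(\gamma,\beta_2,\beta_1+\beta_2,\beta_4)$. Moving the last two roots to the left and changing signs, we obtain the exceptional sequence
\[
(\ep,\ q\gamma-\beta_1,\ \beta_4+r\gamma,\ \gamma,\ -\beta_2).
\]
Its test matrix is
\[
\begin{pmatrix}q(h^2-1)-h&1\\ r(h^2-1)&0\end{pmatrix}.
\]
The entries of the first column are at least $1$ and $3$, so the sequence is forbidden.

{\it Case 3}: $\beta_1\to\beta_2\to\beta_3\leftarrow\beta_4$. If $\lambda_1=0$ or $\lambda_4=0$, then reversing a bridge leads to Case~1 or Case~2. So let $\lambda_1,\lambda_4\ge1$. The test matrix of $(\ep,r_1\beta_2,\beta_4,\beta_1,\beta_3)$ is
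\[
\begin{pmatrix}
\lambda_1\lambda_2+p(\lambda_1^2-1)&q+(\lambda_2+p\lambda_1)\lambda_3\\
\lambda_1\lambda_4&r+\lambda_3\lambda_4
\end{pmatrix}.
\]
We are done if $\lambda_2\ne0$ or $\lambda_3\ne0$. Otherwise Lemma~\ref{square} applies to $(r_1\beta_2,\beta_4,\beta_3,\ep)$.
\end{proof}

\begin{prop}\label{withP4}
Assume that $\Gamma$ is connected, that $n\ge5$, and that $\Gamma$ contains $P_4$. If $\NC(W,c)$ is a lattice, then $(W,c)$ is in the list of Theorem~\ref{main}.
\end{prop}

\begin{proof}
We first exclude short cycles.

\begin{lem}
The diagram $\Gamma$ has no cycle of length three or four.
\end{lem}

\begin{proof}
Let $\Gamma'$ be a maximal connected subdiagram which contains $P_4$ and has no such cycle. Suppose that $\Gamma'\ne\Gamma$. Then some vertex $e\notin\Gamma'$ has two neighbors $i,j$ at distance at most two in $\Gamma'$. By Proposition~\ref{five}, no two such neighbors lie on a common $P_4$ in $\Gamma'$.

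Every edge of $\Gamma'$ lies on a $P_4$ in $\Gamma'$. So does every path with two edges, unless both of its ends are leaves. Hence $i$ and $j$ are leaves of $\Gamma'$ with a common neighbor $y$. Since $\Gamma'$ is not a star, $y$ has a neighbor $z$ in $\Gamma'$ which is not a leaf. The same argument, applied to $i,y$ and to $i,z$, shows that $e$ is adjacent to neither $y$ nor $z$. Then $z,y,i,e$ form a $P_4$, and $j$ is adjacent to $y$ and $e$. This contradicts Proposition~\ref{five}.
\end{proof}

Suppose that $\Gamma$ has a cycle, and let $C$ be a shortest one. If $\Gamma\ne C$, take a vertex $e\notin C$ adjacent to $C$. It has only one neighbor on $C$, since $C$ is shortest and has length at least five. By Lemma~\ref{moves}~(2), we can contract $C\cup\{e\}$ to a square with one pendant edge, which is forbidden by Proposition~\ref{five}. Hence $\Gamma=C$. Contracting it to a pentagon, we see from the same proposition that all weights are $1$. Thus $W$ is of type $\widetilde A_{n-1}$, and $c$ is cyclic by Proposition~\ref{known}.

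From now on $\Gamma$ is a tree. By Lemma~\ref{moves}~(1), we may choose its orientation freely.

\begin{lem}\label{paths}
Every subdiagram $P_4$ of the tree $\Gamma$ is of type $A_4$, $B_4$ or $F_4$.
\end{lem}

\begin{proof}
Let $\beta_1,\dots,\beta_4$ be its successive simple roots, and let $\ep$ be another simple root adjacent to one of them. Then $(\ep,\beta_1,\beta_3,\beta_2,\beta_4)$ is exceptional. If the path is of infinite type, then $I$ is not positive definite on its span. This means that $\|N\|\ge2$ in Lemma~\ref{growth}, a contradiction.

It remains to exclude $H_4$. Let $x_{12}=\phi:=(1+\sqrt5)/2$ and $x_{23}=x_{34}=1$. Define $R_k(i)$, for $k+i$ odd, by
\begin{gather*}
R_{-1}(i):=-\beta_i,\qquad R_0(i):=\beta_i,\\
R_{k+1}(i):=\sum_{j=i\pm1}x_{ij}R_k(j)-R_{k-1}(i).
\end{gather*}
Each $R_k$ is an orthogonal pair of roots. Up to signs, $(R_{k+1},R_k)$ is obtained from $(R_k,R_{k-1})$ by moving the second pair to the left. Thus $(\ep,R_7,R_6)$ is exceptional, and $x(R_7(j),R_6(i))=-x_{ij}$. In the basis $\beta_1,\dots,\beta_4$, the recursion gives
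\begin{align*}
R_6(1)&=(\phi^3,\phi^3,\phi^2,1),&R_6(3)&=(\phi^2,2\phi,2\phi,\phi),\\
R_7(2)&=(2\phi^2,\phi^2+2\phi,\phi^3,\phi),&R_7(4)&=(\phi,\phi,\phi,\phi).
\end{align*}
The weight between $\ep$ and each of these roots is at least its smallest coordinate. Hence the test matrix is entrywise at least $\left(\begin{smallmatrix}0&\phi\\ \phi&\phi\end{smallmatrix}\right)$, whose norm is $\phi^2>2$. This contradicts Corollary~\ref{test}.
\end{proof}

Every edge of $\Gamma$ lies on a $P_4$, so all edges have label $3$ or $4$. By Lemma~\ref{pendant}, all edges at a branch vertex have label $3$. By Proposition~\ref{known}, there is no subdiagram of type $\widetilde B$, $\widetilde D$, $\widetilde E$ or $\widetilde F$.

An edge with label $4$ which does not contain a leaf is the middle edge of a subdiagram $F_4$. By what we have shown, adding an adjacent fifth vertex could only give $\widetilde F_4$. Therefore every edge with label $4$ contains a leaf. If $\Gamma$ has no branch vertex, it is of type $A_n$, $B_n$ or $\widetilde C_{n-1}$. If it has one, then it has no label $4$, since such an edge and the nearest branch vertex would lie in a subdiagram $\widetilde B$. A simply-laced tree without subdiagrams $\widetilde D$ and $\widetilde E$ is of finite type. This proves Proposition~\ref{withP4}.
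\end{proof}

\subsection{Diagrams not containing $P_4$}

We need three more forbidden sequences.

\begin{lem}\label{apex}
A positive sequence consisting of two disjoint orthogonal pairs and a root $\ep$ adjacent to all four of their members is forbidden.
\end{lem}

\begin{proof}
Rotate it to $(\ep,\beta_1,\dots,\beta_4)$ and put $\lambda_i:=x(\ep,\beta_i)\ge1$. If $x_{13}=x_{24}=0$, apply Lemma~\ref{wheel} to $(\beta_3,\beta_4,\ep,\beta_1,\beta_2)$. If $x_{12}=x_{34}=0$, all entries of the test matrix are at least $1$. If $x_{14}=x_{23}=0$, the test matrix of $(\ep,r_1\beta_2,r_1\beta_3,\beta_1,\beta_4)$ has the entries
\[
\lambda_1\lambda_i+x_{1i}(\lambda_1^2-1),\qquad x_{i4}+(\lambda_i+x_{1i}\lambda_1)\lambda_4\qquad(i=2,3),
\]
which are again at least $1$.
\end{proof}

\begin{lem}\label{two}
Let a positive sequence consist of roots $\delta,\alpha,\alpha',\beta,\gamma$. Assume that $\delta$ is orthogonal to $\alpha$ and $\alpha'$, and that $\beta$ and $\gamma$ are adjacent to each of $\delta,\alpha,\alpha'$. Then the sequence is forbidden.
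\end{lem}

\begin{proof}
We may assume that $\delta$ is first and that $\gamma$ precedes $\beta$. Let $\alpha_1,\dots,\alpha_k$, where $0\le k\le2$, be those of $\alpha,\alpha'$ which lie between $\gamma$ and $\beta$, in their order. Suppose that $x(\gamma,\beta)=0$ and $k\le1$, say with $\alpha$ not between them. Then Lemma~\ref{square} applies to the pairs $\{\delta,\alpha\}$ and $\{\gamma,\beta\}$. So we may assume that $x(\gamma,\beta)\ge1$ or $k=2$.

Move $\gamma$ to the right until it has passed $\beta$. It becomes
\[
\ep:=\gamma+\sum_i\mu_i\alpha_i+\kappa\beta,\qquad
\mu_i\ge1,\qquad\kappa=x(\gamma,\beta)+\sum_i\mu_i\,x(\alpha_i,\beta)\ge1 .
\]
Thus $x(\ep,\delta)\ge2$. A root among $\alpha,\alpha'$ which was not passed has weight at least $1$ with $\ep$. For the others,
\[
x(\ep,\alpha_i)=-\mu_i+\sum_{j>i}\mu_j\,x(\alpha_i,\alpha_j)+\kappa\,x(\alpha_i,\beta)\ge\kappa-\mu_i\ge1 .
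\]
Now delete $\beta$ and apply Lemma~\ref{pendant}.
\end{proof}

\begin{lem}\label{clique}
A positive sequence whose graph is the complete graph on four vertices with one pendant edge attached is forbidden.
\end{lem}

\begin{proof}
By rotation and Lemma~\ref{moves}~(1), write it as $(\delta,\beta_1,\dots,\beta_4)$ with $\delta$ adjacent only to $\beta_1$. Put
\[
\ep:=r_1r_2\beta_3=\beta_3+x_{23}\beta_2+\kappa\beta_1,\qquad\kappa:=x_{13}+x_{12}x_{23}\ge2 .
\]
Then $(\delta,\ep,\beta_2,\beta_4)$ is exceptional. We have $x(\ep,\delta)\ge2$, $x(\ep,\beta_4)\ge1$ and $x(\ep,\beta_2)=\kappa x_{12}-x_{23}\ge1$. Hence Lemma~\ref{pendant} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{withP4}, it is enough to find a forbidden sequence when $\Gamma$ does not contain $P_4$. Let $\Gamma^*$ be the complementary graph, whose edges are the commuting pairs. The complement of a connected graph which has at least two vertices and no subgraph $P_4$ is disconnected \cite{S}. Hence $\Gamma^*$ is disconnected, and it has at least two edges.

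If no two edges of $\Gamma^*$ share a vertex, apply Lemma~\ref{apex} to two of them and any fifth vertex. Otherwise, let $\Gamma^*_0$ be a component containing two edges with a common vertex. If at least two vertices lie outside $\Gamma^*_0$, apply Lemma~\ref{two}. If only one does, then it is adjacent in $\Gamma$ to all others, and $\Gamma^*_0$ has at least four vertices. Such a connected graph either has two disjoint edges or is a star. Lemma~\ref{apex} applies in the first case, and Lemma~\ref{clique} in the second. This completes the proof of the theorem.
\end{proof}

\section{Right-angled Coxeter groups}

In this section, we prove the following theorem. Together with Theorem~\ref{main} and Proposition~\ref{known}, it gives Theorem~\ref{RA}.

\begin{thm}\label{one}
Assume that $n\ge3$, that one label is $2$, and that all other labels are $\infty$. Then $\NC(W,c)$ is a lattice for every Coxeter element $c$.
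\end{thm}

\begin{proof}
Move the two commuting generators to the front of $c$ by Hurwitz moves. This replaces the other generators by their images under an automorphism of the free product $W$ which preserves the set of reflections. We may therefore assume that $c=s_1\cdots s_n$ and $s_1s_2=s_2s_1$.

Let $U$ be the universal Coxeter group on $t_1,\dots,t_n$, and let $\pi:U\to W$ be the projection. Set $\widetilde c:=t_1\cdots t_n$, $G:=\langle t_1,t_2\rangle$ and $g:=t_1t_2$. Let $\tau$ be the automorphism of $U$ which is conjugation by $g$ on $G$ and fixes $t_3,\dots,t_n$. Then $\tau(\widetilde c)=\widetilde c$ and $\pi\tau=\pi$. The poset $\mathcal L:=\NC(U,\widetilde c)$ is a lattice by Proposition~\ref{known}. By Proposition~\ref{hurwitz}~(1), the map $\pi:\mathcal L\to\NC(W,c)$ preserves order and length, and every chain lifts to a chain.

We use the model by arcs in a disc (cf.\ \cite{B2}). Regard $U$ as the orbifold fundamental group of a disc $\mathbb D$ with $n$ cone points of order two, based at an interval in the boundary. Give $\mathbb D$ a hyperbolic metric with geodesic boundary. Hurwitz moves are induced by homeomorphisms. Hence every reduced factorization of $\widetilde c$ is represented by disjoint simple arcs, leaving the base interval in order and ending at the cone points. In the universal cover, the arc of a reflection $P$ lifts to an arc joining a boundary point $o$ to $Po$, together with its translates. Disjoint lifts have unlinked endpoints.

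Let $\sigma$ be the geodesic segment between the first two cone points which corresponds to $G$. Its preimage is a disjoint union of geodesics, which we call {\it lines}. One of them, $\ell$, has stabilizer $G$. The automorphism $\tau$ is induced by the Dehn twist along a curve surrounding $\sigma$.

\begin{lem}\label{fibres}
The fibers of $\pi:\mathcal L\to\NC(W,c)$ are the orbits of $\tau$.
\end{lem}

\begin{proof}
Write a reflection $P\in\mathcal L$ in normal form in $U=G*\langle t_3\rangle*\dots*\langle t_n\rangle$. Suppose that it has a syllable $g^j$. Then some lift of its arc has its endpoints in $F$ and $g^jF$, where $F$ is a fundamental interval for $g$ in the boundary on one side of $\ell$. If $|j|\ge2$, this lift crosses its translate by $g$. Hence $|j|=1$. It follows that no syllable of $P$ has trivial image in $W$, so $P$ and $\pi(P)$ have the same number of syllables.

Consequently, a reduced factorization of $\widetilde c$ with image $(s_1,\dots,s_n)$ has the form $(t_1',t_2',t_3,\dots,t_n)$ with $t_1',t_2'\in G$. Since $t_1't_2'=g$ and $\pi(t_1')=s_1$, it equals $\tau^k(t_1,\dots,t_n)$ for some $k$. The Hurwitz action is transitive and commutes with $\pi$ and $\tau$. Therefore any two reduced factorizations of $\widetilde c$ with the same image differ by a power of $\tau$.

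Now let two elements of $\mathcal L$ have the same image $u$. Apply Proposition~\ref{hurwitz}~(3) to $u$ and to $u^{-1}c$. It shows that the two elements are the products of the first $l(u)$ factors of two reduced factorizations of $\widetilde c$ with the same image.
\end{proof}

Call an ordered pair $(P,Q)$ of distinct reflections of $U$ {\it compatible} if $PQ\in\mathcal L$.

\begin{lem}\label{holonomy}
Let $P_1,P_2,Q_1,Q_2\in\mathcal L$ be reflections not fixed by $\tau$. If $(\tau^{k_{ij}}P_i,Q_j)$ is compatible for all $i,j\in\{1,2\}$, then
\[
k_{11}-k_{12}-k_{21}+k_{22}=0.
\]
\end{lem}

\begin{proof}
Let the four arcs start at four distinct points of the base interval, with those of $P_1,P_2$ preceding those of $Q_1,Q_2$. Identify $\ell$ with $\RR$ so that $g$ is the translation by $1$ and $t_1$ is the half-turn about $0$. Call the two sides of $\ell$ lower and upper. The boundary points on each side are parametrized by the feet of their perpendiculars to $\ell$.

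Let $P$ be one of the four reflections. Since $\tau P\ne P$, some line separates $o$ from $Po$. Translate the lift so that the separating line nearest to $o$ is $\ell$ and $o$ is on the lower side. Let $a_P$ be the foot of the lower endpoint and $-b_P$ that of the upper endpoint. The pair $(a_P,b_P)$ is defined modulo $\ZZ(1,-1)$. The $G$-translates of this lift have lower and upper feet
\[
(a_P+m,\,-b_P+m)\quad\text{and}\quad(b_P+m,\,-a_P+m),\qquad m\in\ZZ.
\]
If $(P,Q)$ is compatible, then their lifts are unlinked. This gives
\begin{subequations}
\begin{align}
\lfloor a_Q-a_P\rfloor&=\lfloor b_P-b_Q\rfloor,\label{fl1}\\
\lfloor b_Q-a_P\rfloor&=\lfloor b_P-a_Q\rfloor.\label{fl2}
\end{align}
\end{subequations}
None of the four differences is an integer, since the base points are distinct.

Next we describe the effect of $\tau$. The lines cut the cover into convex regions, two of which are adjacent to $\ell$. Lift the Dehn twist so that it fixes the boundary points of the cover in the lower adjacent region. It then acts on those in the upper adjacent region as $g^{\pm2}$, and it preserves the order of all upper boundary points. The upper points with feet in $-a_Q+\ZZ$ belong to the adjacent region. Hence, for a fixed sign $\pm$,
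\begin{equation}\label{twist}
a_{\tau^kP}=a_P,\qquad\lfloor b_{\tau^kP}-a_Q\rfloor=\lfloor b_P-a_Q\rfloor\pm2k.
\end{equation}

Project the perpendicular from the lower endpoint to $\ell$ into $\mathbb D$ cut along $\sigma$. We obtain a path from the base point of $P$ to the point $a_P$ of the inner boundary circle $\RR/\ZZ$. This path does not change if $P$ is replaced by $\tau^kP$. The paths of $P_i$ and $Q_j$ are disjoint, since two crossing perpendiculars in one region would force lifts of the arcs of $\tau^{k_{ij}}P_i$ and $Q_j$ to be linked. Join the paths of $P_1,P_2$ along the base interval, and do the same for $Q_1,Q_2$. These are two disjoint paths in an annulus, so their endpoints on the inner circle are unlinked. After renumbering and choosing representatives, we have
\[
a_{P_1}<a_{P_2}<a_{Q_1}<a_{Q_2}<a_{P_1}+1 .
\]

Let $e$ and $e'$ be the characteristic functions of $(a_{P_1},a_{P_2})+\ZZ$ and $(a_{Q_1},a_{Q_2})+\ZZ$. By \eqref{fl2} and \eqref{twist},
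\[
\pm2k_{ij}=\lfloor b_{Q_j}-a_{P_i}\rfloor-\lfloor b_{P_i}-a_{Q_j}\rfloor .
\]
Taking the alternating sum, we obtain
\[
\pm2(k_{11}-k_{12}-k_{21}+k_{22})=e(b_{Q_1})+e'(b_{P_2})-e(b_{Q_2})-e'(b_{P_1}).
\]
Suppose that this even number is not zero. Then $e(b_{Q_j})=e'(b_{P_i})=1$ for some $i\ne j$. Put $P:=\tau^{k_{ij}}P_i$ and $Q:=Q_j$. By \eqref{twist} we still have $e'(b_P)=1$, and \eqref{fl1} gives $0<b_P-b_Q<1$. So there is an integer $m$ with
\[
a_{P_1}<b_Q-m<a_{P_2}<a_{Q_1}<b_P-m<a_{Q_2}.
\]
Since $i\ne j$, one side of \eqref{fl2} equals $m$ and the other equals $m-1$. This is a contradiction.
\end{proof}

We can now construct the meet of $u,v\in\NC(W,c)$. Choose lifts $\widetilde u,\widetilde v\in\mathcal L$. By Lemma~\ref{fibres}, every common lower bound $z$ has a lift $\widetilde z$ with $\widetilde z\le\widetilde u$ and $\tau^k\widetilde z\le\widetilde v$ for some $k$. If one of $\widetilde z,\widetilde u,\widetilde v$ is fixed by $\tau$, we can arrange that $k=0$.

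Assume that neither $\widetilde u$ nor $\widetilde v$ is fixed. Let $(\widetilde z_1,k_1)$ and $(\widetilde z_2,k_2)$ be two pairs as above, with neither $\widetilde z_i$ fixed. An element of $\mathcal L$ which is not fixed lies above a reflection which is not fixed. Choose such reflections
\[
P_i\le\widetilde z_i,\qquad Q_1\le\widetilde u^{-1}\widetilde c,\qquad Q_2\le\widetilde v^{-1}\widetilde c .
\]
The pairs $(P_i,Q_1)$ and $(\tau^{k_i}P_i,Q_2)$ are compatible, so $k_1=k_2$ by Lemma~\ref{holonomy}. Replace $\widetilde v$ by $\tau^{-k}\widetilde v$ for this common value $k$. This does not affect the lifts $\widetilde z$ which are fixed.

In all cases, every common lower bound of $u$ and $v$ now has a lift below $\widetilde u\wedge\widetilde v$. Hence $\pi(\widetilde u\wedge\widetilde v)$ is the meet of $u$ and $v$. A bounded poset of finite length which has meets is a lattice. This completes the proof of Theorem~\ref{one}.
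\end{proof}

\end{document}
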